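\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\title{Spheres are the only exception in the topological Pach theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand*{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}
\newcommand*{\abs}[1]{\lvert #1\rvert}
\newcommand*{\norm}[1]{\lVert #1\rVert}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Q}{\mathbb{Q}}
\newcommand*{\F}{\mathbb{F}}
\newcommand*{\E}{\mathbb{E}}
\newcommand*{\Sph}[1][d]{\mathbb{S}^{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}
\maketitle

\begin{abstract}
Bukh and Hubard showed that, for maps into the $d$-sphere, the optimal size of the sets in the topological
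version of Pach's overlap theorem is of order $(\log n)^{1/d}$. They conjectured that it is of order
$(\log n)^{1/(d-1)}$ for every other $d$-manifold, and proved this for $d=2$. We prove the conjecture for all
connected topological manifolds of dimension $d\geq 2$. The constants in our upper and lower bounds do not depend
on the manifold, and both tend to $1$ as $d\to\infty$. We obtain equally precise bounds for the sphere.
\end{abstract}

\section*{Introduction}
\paragraph{Pach families.}
Given $d+1$ sets of $n$ points in $\R^d$, one can select $c_dn$ points from each so that some point lies in
every simplex that has one selected vertex from each set. This is Pach's overlap theorem~\cite{pach}. We are
concerned with how much of it survives when the simplices are allowed to bend.

Let $V_0,\dotsc,V_d$ be disjoint $n$-element sets, and let
\[X\eqdef V_0\ast\dotsb\ast V_d\]
be their join, the simplicial complex whose faces are the sets with at most one vertex in each~$V_i$. We identify the
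$d$-faces of $X$ with the elements of $V\eqdef V_0\times\dotsb\times V_d$. A \emph{box of side $m$} is a product
$P_0\times\dotsb\times P_d$ of $m$-element sets $P_i\subset V_i$; we also view it as the subcomplex $P_0\ast\dotsb\ast P_d$.
A \emph{manifold} is a connected topological manifold without boundary. It need not be compact or triangulable.
Logarithms are natural.

\begin{definition}[\cite{bh}]
Let $M$ be a $d$-dimensional manifold. A \emph{Pach family of size $m$} for a continuous map $\phi\colon X\to M$ is a box
$P$ of side $m$ together with a point $p\in M$ that lies in $\phi(\sigma)$ for every $d$-face $\sigma$ of~$P$.
We denote by $f_M(n)$ the largest $m$ for which every continuous $\phi$ has such a family.
\end{definition}

\paragraph{Earlier work.}
B\'ar\'any, Meshulam, Nevo and Tancer \cite{bmnt} discovered that $f_{\R^d}(n)$ is sublinear, and deduced the bound
$f_{\R^d}(n)\geq c_d(\log n)^{1/d}$ from Gromov's overlap theorem~\cite{gromov}. Bukh and Hubard \cite{bh} proved that
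$f_M(n)\leq 30(\log n)^{1/(d-1)}$ for every $M$ and large $n$, and that $f_{\Sph}(n)$ has the smaller order $(\log n)^{1/d}$.
They conjectured that $(\log n)^{1/(d-1)}$ is the correct order whenever $M$ is not a sphere, and confirmed this for
surfaces with the bound $f_M(n)\geq 10^{-14}\log n$.

For piecewise linear manifolds that are non-compact or not simply connected, they reduced the conjecture, with a constant
depending on $M$, to a hypergraph analogue of Nikiforov's blow-up theorem~\cite{nikiforov}. Mubayi \cite{mubayi} has
recently proved that analogue, which settles those cases. The reduction does not apply to closed simply connected manifolds, and
$\Sph[2]\times\Sph[2]$ is singled out in \cite[Remark~4]{bh} as a case that needs a different idea.

\paragraph{Results.}
We prove the whole conjecture, with bounds that are uniform in $M$, $d$ and~$n$.

\begin{theorem}\label{thm:main}
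Let $M$ be a manifold of dimension $d\geq 2$ that is not homeomorphic to~$\Sph$. For all $n\geq 2$,
\[
 \left\lfloor\Bigl(\frac{\log n}{16d^2\log d}\Bigr)^{1/(d-1)}\right\rfloor\leq f_M(n)\leq
 \left\lceil\bigl(4d^2\log n\bigr)^{1/(d-1)}\right\rceil .
\]
\end{theorem}

Up to rounding, the ratio $f_M(n)/(\log n)^{1/(d-1)}$ therefore always lies between $1/45$ and $16$, and it equals
$1+O\bigl(\frac{\log d}{d}\bigr)$. For the sphere, the constant in the lower bound of \cite{bh} is $2^{-d^2-1}/(d+1)!$.
Here too the true constant tends to~$1$.

\begin{theorem}\label{thm:sphere}
For all $d\geq 2$ and $n\geq 2$,
\[
 \left\lfloor\Bigl(\frac{\log n}{4d\log d}\Bigr)^{1/d}\right\rfloor\leq f_{\Sph}(n)\leq
 \left\lceil\bigl(4d^2\log n\bigr)^{1/d}\right\rceil .
\]
\end{theorem}

The lower bound in Theorem~\ref{thm:main} has three steps. If $M$ is not a sphere, then for a suitable prime $\ell$
every map $X\to M$ vanishes on $d$-dimensional homology mod~$\ell$ (Lemma~\ref{lem:prime}). For such maps, a refinement of Gromov's theorem gives
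a dense \emph{coboundary} whose supporting faces overlap (Theorem~\ref{thm:overlap}). Finally, the support of a dense coboundary contains
a large box (Lemma~\ref{lem:entropy}). The last step builds on Mubayi's method. By applying it to coboundaries rather than to cliques, we lose only the
logarithm of the density, and nothing that depends on~$\ell$.

We treat the sphere first, since it introduces two of the tools in a simpler setting. Theorem~\ref{thm:main} comes next, and
the last section collects remarks and questions.

\section*{The case $M=\Sph$: proof of Theorem~\ref{thm:sphere}}
\paragraph{Generic maps.}
Let $1\leq k\leq d$. Fix a map $\psi\colon X\to\R^k$ that is affine on every face, and for which the coordinates of the images of the vertices
are algebraically independent over~$\Q$. In particular, $\psi$ is injective on each $k$-face.
A point $y\in\R^k$ is \emph{generic} for a box $P$ if it lies in the image of no face of $P$ of dimension less than~$k$.
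The \emph{trace} of such a point is the set of $k$-faces $\tau$ of $P$ with $y\in\psi(\tau)$.

\begin{lemma}\label{lem:generic}
Let $2\leq m<n$.
\begin{enumerate}
\item[(a)] For every $y\in\R^k$, each box of side $m+1$ contains a box of side $m$ for which $y$ is generic.
\item[(b)] The number of pairs $(P,T)$, where $P$ is a box of side $m$ and $T$ is the trace of a point generic for $P$, is at most
\[\binom{n}{m}^{d+1}(m+1)^{k(d+1)}<\tfrac12\, n^{(d+1)(m+k)}.\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Call a face $\tau$ of $X$ \emph{bad} if $\abs{\tau}\leq k$ and $y\in\psi(\tau)$. It suffices to find vertices $v_1,v_2,\dotsc$,
lying in distinct classes $V_i$, such that every bad face contains one of them. Suppose $v_1,\dotsc,v_{j-1}$ have been chosen and some bad face avoids
them. Let $\tau_j$ be an inclusion-minimal such face; we shall choose $v_j$ from it. We claim that $\abs{\tau_j}\geq j$.

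Let $v_j$ be, for the moment, any vertex of $\tau_j$. By minimality, for each $i\leq j$ the point $y$ is a convex combination, with positive coefficients,
of the images of the vertices of~$\tau_i$. Since $\tau_i$ avoids $v_1,\dotsc,v_{i-1}$, we can solve these equations for
$\psi(v_j),\psi(v_{j-1}),\dotsc,\psi(v_1)$ in turn. This expresses their $jk$ coordinates as rational functions of $y$, of the coefficients, and of the images
of the other vertices. Comparing transcendence degrees, we obtain
\[
 jk\leq k+\sum_{i\leq j}(\abs{\tau_i}-1)\leq k+(j-1)(k-1)+\abs{\tau_j}-1,
\]
which is the claim. So we may pick $v_j\in\tau_j$ in a class that has not been used. The process ends after at most $k$ steps.

(b) A box of side $m$ has $q<(m+1)^{d+1}$ faces of dimension $k-1$. The hyperplanes spanned by their images cut $\R^k$ into at most $(q+1)^k$ open
chambers. The trace is constant on each chamber, and any generic point can be moved into a chamber without changing its trace. This gives the first
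bound. The second follows from $\binom nm\leq n^m/2$ and $m+1\leq n$.
\end{proof}

\paragraph{Construction.}
We use the random map of \cite{bh}. Write $\Sph=\R^d\cup\{\infty\}$, take $k=d$, and let $\phi$ agree with $\psi$ on the $(d-1)$-skeleton.
The boundary of $\psi(\sigma)$, for a $d$-face $\sigma$, splits $\Sph$ into two balls. Let $\phi$ map $\sigma$ onto one of them, chosen by
an independent fair coin.

Put $m\eqdef\lceil(4d^2\log n)^{1/d}\rceil\geq 2$. We may assume that $m<n$, since $f_{\Sph}(n)\leq n$. Suppose $\phi$ has a Pach family of size $m+1$ with
common point~$p$. If $p=\infty$, replace it by any point of $\R^d\setminus\psi(X)$. Pass to a box $P$ of side $m$ for which $p$ is generic, and let $T$ be
the trace of~$p$. The $d$-faces in $T$ must have received the bounded ball, and the other $d$-faces of $P$ the unbounded one.
For a given pair $(P,T)$ this has probability $2^{-m^{d+1}}$. Since $m+d\leq dm$, we have
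\[(d+1)(m+d)\log n\leq \tfrac32 d^2m\log n\leq m^{d+1}\log 2.\]
By Lemma~\ref{lem:generic}(b) and the union bound, some outcome has no Pach family of size $m+1$.

\paragraph{Finding boxes.}
For a subset $S$ of a finite product set, $\norm{S}$ denotes its density. For a function $F$ on such a set, $\norm{F}\eqdef\norm{\supp F}$.

Fix a non-empty set $E\subset V$ and an integer $m\geq 2$. A \emph{sample} consists of independent uniformly random vertices $x_{i,j}\in V_i$, for
$0\leq i\leq d$ and $j\in[m]=\{1,\dotsc,m\}$. For $\alpha\in[m]^{d+1}$ put $x_\alpha\eqdef(x_{0,\alpha_0},\dotsc,x_{d,\alpha_d})$. For $S\subset[m]^{d+1}$ put
\[
 t(S)\eqdef\Pr[x_\alpha\in E\text{ for all }\alpha\in S],\qquad t\eqdef t\bigl([m]^{d+1}\bigr)>0.
\]
The next lemma is known, and both parts appear in \cite{mubayi}. Part (a) reflects the fact that complete partite hypergraphs are weakly norming; see \cite{hatami} for graphs.

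\begin{lemma}\label{lem:box}\leavevmode
\begin{enumerate}
\item[(a)] For every $S\subset[m]^{d+1}$ we have $t(S)\leq t^{\norm{S}}$.
\item[(b)] If $n\,t^{1/m}>(d+1)\binom m2$, then $E$ contains a box of side $m$. In particular, this is so if
\begin{equation}\label{eq:enough}
 \log n\geq \tfrac1m\log(1/t)+(d+1)m\log 2.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix $i$. Let $S^{i,j}$ be the set of those $\alpha$ that belong to $S$ once $\alpha_i$ is replaced by~$j$. Given the part of the sample outside $V_i$, let $g_j$ be
the conditional probability that $x_\alpha\in E$ for all $\alpha\in S$ with $\alpha_i=j$. By conditional independence and H\"older's inequality,
\[
 t(S)=\E\prod_j g_j\leq\prod_j(\E g_j^m)^{1/m}=\prod_j t(S^{i,j})^{1/m}.
\]
Applying this for $i=0,\dotsc,d$ in succession bounds $t(S)$ by a geometric mean of terms indexed by $\beta\in[m]^{d+1}$. The term is $t$ if $\beta\in S$, and is
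$t(\emptyset)=1$ otherwise.

(b) Let $j\neq j'$. The probability that $x_{i,j}=x_{i,j'}$ and that all $x_\alpha$ are in $E$ equals $t(\{\alpha:\alpha_i\neq j'\})/n\leq t^{1-1/m}/n$.
The sum of these $(d+1)\binom m2$ probabilities is less than~$t$. Hence some sample without repetitions has all $x_\alpha$ in~$E$.
\end{proof}

\paragraph{Lower bound.}
As in \cite{bmnt,bh}, we combine an overlap theorem with Erd\H{o}s's bound \cite{erdos} for boxes in dense sets. Theorem~\ref{thm:overlap}(b), proved
in the next section, supplies a point $p$ for which $E\eqdef\{\sigma\in V:p\in\phi(\sigma)\}$ has density at least $1/(4(d+1)!)$.
Let $m$ be the claimed lower bound; we may assume that $m\geq 2$. Lemma~\ref{lem:box}(a), applied to a one-element set, gives $t\geq\norm{E}^{m^{d+1}}$.
Since $(d+1)!\leq\frac32d^d$, the right side of \eqref{eq:enough} is at most
\[
 m^d\log\bigl(2^{d+3}(d+1)!\bigr)\leq m^d\log\bigl(12\,d^{2d}\bigr)\leq m^d\cdot 4d\log d\leq\log n.
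\]
So $E$ contains a box of side~$m$.

\section*{The case $M\neq\Sph$: proof of Theorem~\ref{thm:main}}
\paragraph{Construction.}
Every $d$-manifold contains a copy of $\R^{d-1}\times\R$, so it is enough to build a map $\phi=(\psi,h)$ into this space. Here $\psi$ is the generic map with $k=d-1$.
Following \cite{bh}, we bend each $(d-1)$-face up or down at random. The gain comes from filling the $d$-faces so that, over any given point, only two of their facets matter.

Give the $(d-1)$-faces $\tau$ independent uniform signs $\chi(\tau)\in\{\pm1\}$. On $\tau$, let $h$ be $\chi(\tau)$ times the product of the barycentric coordinates.
Thus $h$ vanishes on the $(d-2)$-skeleton, and has sign $\chi(\tau)$ in the interior of~$\tau$. In a $d$-face $\sigma$, the fibers of $\psi$ are parallel segments, possibly of length zero,
whose direction is transversal to every facet. A fiber therefore meets $\partial\sigma$ exactly in its endpoints, and these vary continuously. Extend $h$ affinely along each fiber.
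The resulting map $\phi$ is continuous.

Put $m\eqdef\lceil(4d^2\log n)^{1/(d-1)}\rceil\geq 2$, and assume again that $m<n$. Suppose $\phi$ has a Pach family of size $m+1$ with common point $(y,w)$.
Pass to a box $P$ of side $m$ for which $y$ is generic, and let $T$ be the trace of~$y$. In each $d$-face of $P$, the fiber over $y$ is non-empty and avoids the $(d-2)$-skeleton.
Its endpoints thus lie in the interiors of two distinct facets, and these are the only facets of that face in~$T$. Joining these two facets, for each $d$-face of $P$, we obtain a simple
graph $\Gamma$ on $T$ that depends only on $(P,T)$. It is $m$-regular and has $m^{d+1}$ edges, so $\abs{T}=2m^d$.

The function $h$ takes the value $w$ on each of these fibers. Hence, if $w\geq 0$, the faces of $T$ with $\chi=-1$ are independent in $\Gamma$; if $w<0$, those with $\chi=1$ are.
By the theorem of Kahn \cite{kahn} and Zhao \cite{zhao}, an $m$-regular graph on $N$ vertices has at most $(2^{m+1}-1)^{N/(2m)}$ independent sets. So a given pair $(P,T)$ arises in this way with
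probability at most
\[2\cdot 2^{(m+1)m^{d-1}}\cdot 2^{-2m^d}=2\cdot 2^{-(m-1)m^{d-1}}.\]
Since $m+d-1\leq(d+1)(m-1)$, we have
\[(d+1)(m+d-1)\log n\leq\tfrac94d^2(m-1)\log n\leq(m-1)m^{d-1}\log 2.\]
By Lemma~\ref{lem:generic}(b) and the union bound, some choice of signs admits no Pach family of size $m+1$.

\paragraph{What distinguishes the sphere.}
Recall that every manifold is $\F_2$-orientable, and that an orientable manifold is $\F_\ell$-orientable for every prime~$\ell$. The covering arguments in the next proof
are adapted from \cite{bh}; cup products take care of the case left open there.

\begin{lemma}\label{lem:prime}
Let $M$ be a manifold of dimension $d\geq2$ that is not homeomorphic to $\Sph$. There is a prime $\ell$ such that $M$ is $\F_\ell$-orientable and, for every continuous
$\phi\colon X\to M$, the map $\phi_*\colon H_d(X;\F_\ell)\to H_d(M;\F_\ell)$ is zero.
\end{lemma}
\begin{proof}
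The complex $X$ has the homotopy type of a wedge of $d$-spheres. So it is simply connected, and $\phi$ factors through the universal cover $\widetilde M$.
If $\widetilde M$ is not compact, then $H_d(\widetilde M;\F_2)=0$ and we take $\ell=2$. Otherwise $M$ is compact and $\pi_1(M)$ is finite.

If $\pi_1(M)$ is non-trivial, let $\ell$ be the least prime dividing its order. Either $\ell=2$, or $\pi_1(M)$ has odd order and $M$ is orientable. The covering map sends the
$\F_\ell$-fundamental class of $\widetilde M$ to $\abs{\pi_1(M)}$ times that of $M$, which is zero.

Suppose finally that $M$ is simply connected, and so orientable. If $H_j(M;\Z)$ vanished for all $0<j<d$, then $M$ would be homotopy equivalent to $\Sph$ by the theorems of
Hurewicz and Whitehead. But a closed $d$-manifold homotopy equivalent to $\Sph$ is homeomorphic to it. This is the topological Poincar\'e conjecture, proved by Newman \cite{newman}
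for $d\geq5$, by Freedman \cite{freedman} for $d=4$, and by Perelman (see \cite{morgan_tian}) for $d=3$, and classical for $d=2$. Hence $H_j(M;\Z)\neq0$ for some $0<j<d$. This group is finitely generated,
so it maps onto $\F_\ell$ for some prime $\ell$, and there is a non-zero class $\xi\in H^j(M;\F_\ell)$. By Poincar\'e duality \cite[Proposition~3.38]{hatcher}, there is a class $\eta$ such that
$\xi\smile\eta$ generates $H^d(M;\F_\ell)$. Since $H^j(X;\F_\ell)=0$, we have $\phi^*(\xi\smile\eta)=\phi^*\xi\smile\phi^*\eta=0$. Thus $\phi^*$ vanishes in degree $d$, and so does its dual~$\phi_*$.
\end{proof}

\paragraph{An overlap theorem for coboundaries.}
All chains now have coefficients in $\F_\ell$, and we order the vertices of each face by their classes. A function $F\colon V\to\F_\ell$ is a $d$-cochain of~$X$. It is a
\emph{coboundary} if and only if its linear extension vanishes on all $d$-cycles. Define $N_0\eqdef1$ and $N_j\eqdef(j+1)N_{j-1}+1$, so that
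\[N_d=(d+1)!\sum_{i=1}^{d+1}\frac1{i!}<2(d+1)!.\]

\begin{theorem}\label{thm:overlap}
Let $M$ be an $\F_\ell$-orientable $d$-manifold, and let $\phi\colon X\to M$ be continuous.
\begin{enumerate}
\item[(a)] If $\phi_*$ vanishes on $H_d(X;\F_\ell)$, then there are a point $p\in M$ and a coboundary $F\colon V\to\F_\ell$ such that $\norm{F}\geq1/N_d$ and
$p\in\phi(\sigma)$ for all $\sigma\in\supp F$.
\item[(b)] If $M$ is compact, then some $p\in M$ satisfies $\norm{\{\sigma\in V:p\in\phi(\sigma)\}}\geq1/(2N_d)$.
\end{enumerate}
\end{theorem}

The proof is a version of Gromov's cofilling argument \cite{gromov,dkw}. It uses one class $V_j$ at each stage, as in Karasev's treatment of affine maps~\cite{karasev}.
Since $M$ may have no triangulation, we first define intersection numbers without appealing to general position.

Let $\Delta\subset M\times M$ be the diagonal. An orientation of $M$ determines a Thom class in $H^d(M\times M,M\times M\setminus\Delta;\F_\ell)$, whose restriction to each slice
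$\{x\}\times(M,M\setminus\{x\})$ takes the value $1$ on the local orientation at $x$; see \cite[Sections~6.2 and~6.3]{spanier}. Represent it by a singular cocycle $u$ on $M\times M$ that vanishes
on the simplices missing~$\Delta$. For a simplicial $(d-j)$-chain $a$ in $X$ and a singular $j$-chain $b$ in $M$, put
\[a\cdot b\eqdef\varepsilon_j\,u(\phi_\#a\times b),\]
where $\times$ is the cross product of singular chains, $\varepsilon_d=1$ and $\varepsilon_{j-1}=(-1)^{d-j}\varepsilon_j$. This pairing has four properties.
\begin{enumerate}
\item[(i)] If $\phi(\tau)$ is disjoint from the image of a singular simplex $s$, then $\tau\cdot s=0$. Indeed, $\phi_\#\tau\times s$ then misses~$\Delta$.
\item[(ii)] If $\dim a+\dim b=d+1$, then $\partial a\cdot b=a\cdot\partial b$. This is the identity $u\bigl(\partial(\phi_\#a\times b)\bigr)=0$.
\item[(iii)] If $a$ is a $d$-cycle, then $a\cdot p$ does not depend on the point $p\in M$, by (ii) applied to a path. If moreover $\phi_\#a$ is a boundary, then so is $\phi_\#a\times p$, and $a\cdot p=0$.
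\item[(iv)] There is a $d$-chain $z$ in $M$ such that $\partial z$ is supported in $M\setminus\phi(X)$ and $v\cdot z=1$ for every vertex $v$ of~$X$. Any representative of the fundamental class
in $H_d(M,M\setminus\phi(X))$ will do \cite[Lemma~3.27]{hatcher}. If $M$ is compact, we take $z$ to be a cycle.
\end{enumerate}
For $p\in M$, let $U_p$ be the complement of the union of those sets $\phi(\tau)$, $\tau\in X$, that do not contain~$p$. It is an open neighborhood of~$p$. Call a singular simplex \emph{small} if its image lies in some~$U_p$.
Faces of small simplices are small. After repeated barycentric subdivision, $z$ consists of small simplices.

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
Put $\gamma\eqdef1/N_d$. Let $X_j\eqdef V_j\ast\dotsb\ast V_d$, and let $W_j\eqdef V_j\times\dotsb\times V_d$ be the set of its $(d-j)$-faces.

Suppose first that, for some $j\geq1$ and $p\in M$, the set $A=\{\tau\in W_j:p\in\phi(\tau)\}$ has density at least $\gamma$ in~$W_j$. The indicator function of
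$V_0\times\dotsb\times V_{j-1}\times A$ does not depend on the vertex in $V_0$, so it is the coboundary of a cochain supported on~$W_1$. Both conclusions then hold. We may therefore assume that there are no such $j$ and $p$.
By (i) and the definition of $U_p$, it follows that
\begin{equation}\label{eq:sparse}
 \norm{\{\tau\in W_j:\tau\cdot s\neq0\}}<\gamma\quad\text{for every small $j$-simplex $s$ with }1\leq j\leq d.
\end{equation}

For $p\in M$ and $\sigma\in V$, put $F_p(\sigma)\eqdef\sigma\cdot p-B(\sigma)$. Here $B=0$ in part (a), and $B(\sigma)=\sigma\cdot p_0$ for a fixed point $p_0$ in part~(b).
By (iii), each $F_p$ is a coboundary. By (i), the image of a face in $\supp F_p$ contains $p$ in part (a), and contains $p$ or $p_0$ in part~(b). So it suffices to show that $\norm{F_p}\geq\gamma$ for some~$p$.
Assume the contrary.

We define, for every small $j$-simplex $s$ with $0\leq j\leq d$, a function $F_s\colon W_j\to\F_\ell$ such that
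\begin{equation}\label{eq:induction}
 \norm{F_s}<N_j\gamma,\quad\text{and $F_s$ vanishes on the $(d-j)$-cycles of $X_j$}.
\end{equation}
A $0$-cycle here means a $0$-chain whose coefficients sum to zero, and all functions are extended linearly in both the subscript and the argument. The case $j=0$ is done.
Let $j\geq1$. For each small $(j-1)$-simplex $r$, choose by averaging a vertex $v_r\in V_{j-1}$ such that the function $G_r(\tau)\eqdef F_r(v_r\ast\tau)$ on $W_j$ satisfies $\norm{G_r}\leq\norm{F_r}$.
Put
\[F_s(\tau)\eqdef\tau\cdot s-G_{\partial s}(\tau).\]
By \eqref{eq:sparse}, $\norm{F_s}<\gamma+(j+1)N_{j-1}\gamma=N_j\gamma$.

Now let $c$ be a $(d-j)$-cycle of $X_j$, and fix $v\in V_{j-1}$. Since $\partial(v\ast c)=c=\partial(v_r\ast c)$, the chain $v_r\ast c-v\ast c$ is a cycle of $X_{j-1}$. By induction,
$G_r(c)=F_r(v\ast c)$ for every~$r$. Consequently
\[G_{\partial s}(c)=F_{\partial s}(v\ast c)=(v\ast c)\cdot\partial s=c\cdot s.\]
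The middle equality holds for $j\geq2$ because $G_{\partial\partial s}=0$, and for $j=1$ because the two copies of $B$ cancel. The last one is~(ii). Thus $F_s(c)=0$, which completes the proof of~\eqref{eq:induction}.

For $j=d$, statement \eqref{eq:induction} says that $F_s$ is a constant function on $V_d$ with $\norm{F_s}<1$. So $F_s=0$. Summing over the chain $z$, we get, for any $v\in V_d$,
\[0=F_z(v)=v\cdot z-G_{\partial z}(v)=1-G_{\partial z}(v).\]
However, $G_{\partial z}=0$. In part (b) this is because $\partial z=0$. In part (a), property (i) and induction on the dimension show that $F_r=0$ and $G_r=0$ for every small simplex $r$ of dimension less than $d$ that misses~$\phi(X)$.
This is a contradiction.
\end{proof}

\paragraph{Boxes in coboundaries.}
Mubayi \cite{mubayi} bounds $t$ from below by combining Lemma~\ref{lem:box}(a) with the observation that, when $E$ is a set of cliques, a sample can meet $E$ in only few patterns.
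The resulting bound on $\log(1/t)$ is proportional to $1/\norm{E}$. For a coboundary, the pattern is determined by $O(dm^d)$ values of the coboundary itself, each of which is non-zero with probability only~$\norm{E}$.
Entropy turns this into a logarithmic bound, and rounding the values removes the dependence on~$\ell$.

\begin{lemma}\label{lem:entropy}
Let $F\colon V\to\F_\ell$ be a coboundary with $\gamma\eqdef\norm{F}>0$, and let $E=\supp F$. For every $m\geq 2$,
\[\log(1/t)\leq2(d+1)m^d\log\bigl(2^{d+3}e/\gamma\bigr).\]
\end{lemma}
\begin{proof}
At least half of the points $1/\ell,\dotsc,(\ell-1)/\ell$ of the circle $\R/\Z$ are at distance at least $1/4$ from~$0$. By averaging, there is a non-zero $\lambda\in\F_\ell$ such that the function
$\theta\eqdef\lambda F/\ell\colon V\to\R/\Z$ is at distance at least $1/4$ from $0$ on a set $E'\subset E$ with $\norm{E'}\geq\gamma/2$. Note that $\supp\theta=E$.

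Partition the circle into $q\eqdef2^{d+3}$ arcs of equal length. Let $C$ be the set of those $\beta\in[m]^{d+1}$ that have a coordinate equal to $1$, so that $\abs{C}\leq(d+1)m^d$.
The \emph{record} of a sample is $R=(R_\beta)_{\beta\in C}$, where $R_\beta$ is blank if $\theta(x_\beta)=0$, and is the arc containing $\theta(x_\beta)$ otherwise.
Each $x_\beta$ is uniform on $V$, so the Shannon entropy of $R_\beta$ is at most
\[\gamma\log\frac q\gamma+(1-\gamma)\log\frac1{1-\gamma}\leq\gamma\log\frac{eq}\gamma.\]
By subadditivity,
\begin{equation}\label{eq:entropy}
 \Ent(R)\leq(d+1)m^d\gamma\log(eq/\gamma).
\end{equation}

For any $\alpha\in[m]^{d+1}$, the chain $(x_{0,\alpha_0}-x_{0,1})\ast\dotsb\ast(x_{d,\alpha_d}-x_{d,1})$ is a cycle, so $F$ vanishes on it. This writes $\theta(x_\alpha)$ as a signed sum of $2^{d+1}-1$ terms
$\theta(x_\beta)$ with $\beta\in C$, where the indices and the signs depend only on~$\alpha$. Hence the values of $\theta(x_\alpha)$ in two samples with the same record differ by at most $(2^{d+1}-1)/q<1/4$.

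For each possible record $r$, let $S_r$ be the set of $\alpha$ such that $x_\alpha\in E$ in \emph{every} sample with record~$r$. We have just shown that $x_\alpha\in E'$ implies $\alpha\in S_R$, and so $\E\norm{S_R}\geq\gamma/2$.
On the other hand, $\Pr[R=r]\leq t(S_r)\leq t^{\norm{S_r}}$ by Lemma~\ref{lem:box}(a). Therefore
\[
 \Ent(R)=\sum_r\Pr[R=r]\log\frac1{\Pr[R=r]}\geq\E\norm{S_R}\cdot\log(1/t)\geq\frac\gamma2\log(1/t).
\]
Comparing this with \eqref{eq:entropy} proves the lemma.
\end{proof}

\paragraph{Lower bound.}
Let $\phi\colon X\to M$ be continuous. Lemma~\ref{lem:prime} and Theorem~\ref{thm:overlap}(a) give a point $p$ and a coboundary $F$ with $\norm{F}\geq1/(2(d+1)!)$, such that the image of every face in $E\eqdef\supp F$ contains~$p$.
Let $m$ be the lower bound claimed in Theorem~\ref{thm:main}; we may assume that $m\geq2$. By Lemma~\ref{lem:entropy} and the inequality $m\leq m^{d-1}$, the right side of \eqref{eq:enough} is at most
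\[(d+1)m^{d-1}\log\Bigl(2^{2d+9}e^2\bigl((d+1)!\bigr)^2\Bigr).\]
As $2^d\leq d^d$ and $(d+1)!\leq\frac32d^d$, the argument of the logarithm is at most $9000\,d^{4d}\leq d^{10.6d}$. As $d+1\leq\frac32d$, the whole expression is at most $m^{d-1}\cdot16d^2\log d\leq\log n$.
By Lemma~\ref{lem:box}(b), the set $E$ contains a box of side~$m$. Together with $p$, this box is the required Pach family.\qed

\section*{Remarks and open problems}
\begin{enumerate}
\item For fixed $d$ and $n\to\infty$ the proofs give better constants. The factor $(m+1)^{k(d+1)}$ in Lemma~\ref{lem:generic}(b) is then negligible, so in both upper bounds $4d^2$ can be replaced by $(d+1)/\log2+o(1)$.
If $\ell=2$, then in Lemma~\ref{lem:entropy} we may record the values of $F$ exactly and take $E'=E$, which yields $\log(1/t)\leq(d+1)m^d\log(e/\gamma)$. For surfaces we always have $\ell=2$, and $N_2=10$.
Since $3\log(10e)<10$, the first criterion in Lemma~\ref{lem:box}(b) applies with $m=\lceil0.1\log n\rceil$. So, for every surface $M\neq\Sph[2]$ and large $n$,
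\[0.1\log n\leq f_M(n)\leq4.4\log n.\]

\item The Poincar\'e conjecture cannot be avoided, because Theorem~\ref{thm:main} implies it. Let $M$ be a homotopy sphere of dimension $d\geq3$, and let $D$ be an open ball whose closure lies in a chart. Then $M\setminus D$ is contractible.
Repeat the construction for $\Sph$ with $\psi(X)\subset D$, and compose it with a map $\Sph\to M$ that is the identity on $D$ and sends $\Sph\setminus D$ into $M\setminus D$.
A point outside $D$ is covered only by faces that previously covered $\infty$, so no larger Pach families appear. Thus $f_M(n)=O\bigl((\log n)^{1/d}\bigr)$.

\item The proof of the lower bound in Theorem~\ref{thm:main} uses only the conclusion of Lemma~\ref{lem:prime}. It therefore applies to every map $X\to\Sph$ that vanishes on $H_d(X;\F_\ell)$ for some prime $\ell$, and in particular to every null-homotopic map.

\item We have not determined the leading constant in any fixed dimension. For $M\neq\Sph$ and large $n$, the ratio $f_M(n)^{d-1}/\log n$ lies between $\Omega\bigl(1/(d^2\log d)\bigr)$ and $O(d)$.
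Does it converge as $n\to\infty$? If so, is the limit the same for all $d$-manifolds other than the sphere?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{bmnt} I.~B\'ar\'any, R.~Meshulam, E.~Nevo and M.~Tancer. Pach's selection theorem does not admit a topological extension. \emph{Discrete Comput. Geom.}, 60:420--429, 2018.
\bibitem{bh} B.~Bukh and A.~Hubard. On a topological version of Pach's overlap theorem. \emph{Bull. Lond. Math. Soc.}, 52, 2020. arXiv:1708.04350.
\bibitem{dkw} D.~Dotterrer, T.~Kaufman and U.~Wagner. On expansion and topological overlap. \emph{Geom. Dedicata}, 195:307--317, 2018.
\bibitem{erdos} P.~Erd\H{o}s. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.}, 2:183--190, 1964.
\bibitem{freedman} M.~H. Freedman. The topology of four-dimensional manifolds. \emph{J. Differential Geom.}, 17:357--453, 1982.
\bibitem{gromov} M.~Gromov. Singularities, expanders and topology of maps. Part 2: From combinatorics to topology via algebraic isoperimetry. \emph{Geom. Funct. Anal.}, 20:416--526, 2010.
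\bibitem{hatami} H.~Hatami. Graph norms and Sidorenko's conjecture. \emph{Israel J. Math.}, 175:125--150, 2010.
\bibitem{hatcher} A.~Hatcher. \emph{Algebraic Topology}. Cambridge University Press, 2002.
\bibitem{kahn} J.~Kahn. An entropy approach to the hard-core model on bipartite graphs. \emph{Combin. Probab. Comput.}, 10:219--237, 2001.
\bibitem{karasev} R.~Karasev. A simpler proof of the Boros--F\"uredi--B\'ar\'any--Pach--Gromov theorem. \emph{Discrete Comput. Geom.}, 47:492--495, 2012.
\bibitem{morgan_tian} J.~Morgan and G.~Tian. \emph{Ricci Flow and the Poincar\'e Conjecture}. American Mathematical Society, 2007.
\bibitem{mubayi} D.~Mubayi. Large blow-ups of uniform hypergraphs. arXiv:2611.33108, 2026.
\bibitem{newman} M.~H.~A. Newman. The engulfing theorem for topological manifolds. \emph{Ann. of Math.}, 84:555--571, 1966.
\bibitem{nikiforov} V.~Nikiforov. Graphs with many $r$-cliques have large complete $r$-partite subgraphs. \emph{Bull. Lond. Math. Soc.}, 40:23--25, 2008.
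\bibitem{pach} J.~Pach. A Tverberg-type result on multicolored simplices. \emph{Comput. Geom.}, 10:71--76, 1998.
\bibitem{spanier} E.~H. Spanier. \emph{Algebraic Topology}. McGraw-Hill, 1966.
\bibitem{zhao} Y.~Zhao. The number of independent sets in a regular graph. \emph{Combin. Probab. Comput.}, 19:315--320, 2010.
\end{thebibliography}

\end{document}
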